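\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\git}{/\!\!/}

\title{K-moduli and space sextic curves of genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{We work over $\mathbb{C}$.}

\begin{document}

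\begin{abstract}
We find all K-semistable and K-polystable limits of the blow ups of $\PP^3$ along sextic curves of genus three. The normalization of their K-moduli space is a compactification of the universal Kummer variety over the moduli of plane quartics. We also prove a conjecture of Cheltsov, Li, Ma'u and Pinardin on group actions on these threefolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth Fano threefold in the Mori--Mukai family No.~2.12 is the blow up of $\PP^3$ along a non-hyperelliptic sextic curve of genus $3$. It has degree $20$, and it is a complete intersection
\begin{equation}\label{eq:net}\tag{$\clubsuit$}
\big\{x^TM_1y=x^TM_2y=x^TM_3y=0\big\}\subset\PP^3\times\PP^3.
\end{equation}
We call the triple of $4\times4$ matrices $(M_1,M_2,M_3)$ a \emph{net}. A general member of the family is K-stable \cite[\S5.4]{Book}. Cheltsov, Li, Ma'u and Pinardin \cite{CLMP} found many explicit K-stable members, and predicted that all smooth members are K-stable.

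Our goal is to describe the whole K-moduli space, including its boundary. By a \emph{limit} we mean a Fano threefold with klt singularities that has a $\mathbb{Q}$-Gorenstein smoothing to the family No.~2.12. Let $M^K$ be the irreducible component of the K-moduli space that parametrizes K-polystable limits. The threefolds \eqref{eq:net} do not exhaust $M^K$: two divisors are missing.

Let $\fM$ be the stack of semistable sheaves on $\PP^2_{u_1,u_2,u_3}$ with Hilbert polynomial $4k$, and let $M$ be its moduli space. For instance, a line bundle of degree $2$ on a smooth quartic is such a sheaf. By \cite{DM}, the sheaves $\cD$ in $\fM$ are exactly those in the next two examples.

\begin{example}[type I]\label{ex:I}
Here $h^0(\cD)=0$, and $\cD$ is the cokernel of an injective map $\sum u_iM_i\colon\cO(-2)^4\to\cO(-1)^4$. We let $X_\cD$ be the scheme \eqref{eq:net}.
\end{example}

\begin{example}[type II]\label{ex:II}
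Here $h^0(\cD)=1$, and $\cD$ is the cokernel of an injective map
$$
\begin{pmatrix}c&a\\ b&\ell\end{pmatrix}\colon\cO(-3)\oplus\cO(-2)\to\cO\oplus\cO(-1)\quad\text{with }\ell\ne0.
$$
Write $x=(x_0,\bar x)$ and $y=(y_0,\bar y)$. Choose bilinear forms $m=(m_1,m_2,m_3)$ such that
\begin{equation}\label{eq:m}\tag{$\diamondsuit$}
\sum u_im_i\big((x_0,eu),(y_0,e'u)\big)=c\,ee'+a\,ey_0+b\,x_0e'+\ell\,x_0y_0.
\end{equation}
We let $X_\cD=\{\bar x\times\bar y=0,\ \bar x\cdot m=\bar y\cdot m=0\}\subset\PP^3\times\PP^3$, where $\times$ is the cross product.
\end{example}

We need one more construction.

\begin{example}[type III]\label{ex:III}
Let $Q\subset\PP^3$ be a smooth quadric, and set $V=H^0(\cO_Q(2,4))$. For a divisor $C\in\PP(V)$, we let $X_C$ be the anticanonical model of the blow up of $\PP^3$ along $C$. Stability of $C$ refers to the action of $\SL_2\times\SL_2$ on $\PP(V)$.
\end{example}

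Sheaves of type II form the theta divisor $\Theta\subset M$. Let $\cA$ be the pull back of $\cO(1)$ by the support map $M\to|\cO_{\PP^2}(4)|$. Set
$$
L=15\cA+8\Theta,\qquad J=M\git_L\,\SL_3.
$$
We will see that $L$ is ample. We say that $\cD$ is \emph{$L$-semistable} if its class in $M$ is GIT semistable. We say that it is \emph{$L$-polystable} if, in addition, the sheaf is polystable and its class is GIT polystable.

Let $o\in J$ be the point given by the sheaf $\cO_{\PP^1}(-1)^{\oplus2}$ on a smooth conic, and let $\widetilde J\to J$ be the Kirwan blow up at $o$. Its exceptional divisor is $\PP(V)\git(\SL_2\times\SL_2)$. The duality $\cD\mapsto\mathcal{E}xt^1(\cD,\omega_{\PP^2})$ induces an involution $\iota$ of $\widetilde J$.

\begin{theoremA}
The following assertions hold.
\begin{enumerate}
\item The K-semistable limits are exactly the threefolds $X_\cD$, where $\cD$ is $L$-semistable and is not mapped to $o$, and the threefolds $X_C$, where $C$ is semistable.
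\item The K-polystable limits are given by the same list, with ``polystable'' in place of ``semistable''.
\item The normalization of $M^K$ is $\widetilde J/\iota$.
\end{enumerate}
\end{theoremA}

Here are some applications. The first includes the prediction of \cite{CLMP} for smooth threefolds.

\begin{corollary}\label{cor:1}
If the quartic $\det(\sum u_iM_i)=0$ is irreducible and has at most nodes and ordinary cusps, then \eqref{eq:net} is K-polystable. Smooth members of the family are K-stable.
\end{corollary}

\begin{corollary}\label{cor:2}
Let $D$ be a divisor of degree $2$ on a smooth plane quartic $\Gamma$. Then $X_{\cO_\Gamma(D)}$ is K-semistable. It is K-polystable unless $D\sim2P$ for a hyperflex $P$.
\end{corollary}

\begin{corollary}\label{cor:3}
If $C\in\PP(V)$ is smooth, then $X_C$ is K-polystable.
\end{corollary}

The closest earlier work is that of Liu and Zhao \cite{LZ} on sextics of genus four (family No.~2.15). We use their theorem on limits of large degree, and their idea of studying a small modification of the smoothing through an anticanonical K3 surface. Other families are treated in \cite{CKSZ,EJP,KLPZ,Zhao}, and an analogue of Example~\ref{ex:III} in degree $22$ appears in \cite[Appendix B]{KLPZ}.

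Our second result was conjectured in \cite[\S1]{CLMP}. It is an equivariant counterpart of a theorem of Kuznetsov and Prokhorov \cite{KP}, and its short proof adapts their idea.

\begin{theoremB}
Let $X$ be a smooth member of the family No.~2.12. If $G\subset\mathrm{Aut}(X)$ contains an element that swaps the two contractions $X\to\PP^3$, then $X$ is not $G$-birational to $\PP^3$.
\end{theoremB}

We use the following standard results.
\begin{itemize}
\item[(K1)] K-semistability is open. The K-moduli space is projective, and the CM line bundle $\lambda$ is ample on it. After a finite base change, a K-semistable family over a punctured curve has a K-polystable limit. See \cite{Xu}.
\item[(K2)] Let $X$ be K-semistable. If a test configuration for $(X,-K_X)$ has $S_2$ total space and zero Futaki invariant, then its central fibre is a K-semistable Fano variety. This fibre is isomorphic to $X$ if $X$ is K-polystable. See \cite{BHJ,LX,LWX}.
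\end{itemize}
For a flat Gorenstein family of threefolds with relatively ample $-K$, the bundle $\lambda$ is dual to the leading Knudsen--Mumford coefficient of $-K$. Over a complete curve, its degree is $-(-K)^4$.

\section{Examples}\label{sec:examples}

\subsection{Pfaffian threefolds}\label{sec:pfaffian}

By \cite{LP}, the stack $\fM$ is smooth, $M$ is normal and projective, and $\cA$ and $\Theta$ generate $\mathrm{Pic}(M)_{\mathbb{Q}}$. In a family of sheaves of type II, the terms $\cO(-3),\cO(-2),\cO,\cO(-1)$ are twisted by line bundles $A_3,A_2,B_0,B_1$ on the base. Then $\cA=B_0+B_1-A_2-A_3$ and $\Theta=A_3-B_0$. So $(\cA+\Theta)|_\Theta$ is the pull back of $\cO(1)$ by $\cD\mapsto[\ell]$, and hence $\cA+\Theta$ is nef. Since $\Theta+k\cA$ is ample for $k\gg0$, the divisor
\begin{equation}\label{eq:L}\tag{$\heartsuit$}
L=7\cA+8(\cA+\Theta)
\end{equation}
is ample.

Let $U_1$ be the vector space of nets. Let $U_2$ be the space of pairs $(s,m)$, where $s\in\mathbb{C}$ and $m$ is a net. To such a pair we attach the net $n=\bar x\times\bar y+sm$ and the scheme
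$$
X(s,m)=\{n=0,\ \bar x\cdot m=\bar y\cdot m=0\}\subset\PP^3\times\PP^3.
$$
For $s\ne0$, this is the scheme $n=0$. The five equations are the Pfaffians of a skew $5\times5$ matrix with entries $m_i,x_i,y_i,\pm s$. By the Buchsbaum--Eisenbud theorem, the family is flat and Gorenstein, with $-K=\cO(1,1)$, wherever its fibres are threefolds. The fourfold $W=\{\bar x\times\bar y=0\}$ is irreducible, so $X(0,m)$ is a threefold whenever \eqref{eq:m} is non-zero. In both $U_1$ and $U_2$, the locus where the fibre is not a threefold has codimension at least $2$.

The space $U_2$ also carries a family of sheaves. Write
$$
\sum u_i(\bar x\times\bar y)_i=\bar x^TK\bar y,\qquad
\sum u_im_i=\bar x^TG\bar y+(p\cdot\bar x)y_0+x_0(r\cdot\bar y)+\ell x_0y_0.
$$
Then $c=u^TGu$, $a=u\cdot p$ and $b=u\cdot r$. Set
$$
\mathcal{B}_s=\{(z,w)\in\cO(-1)^3\oplus\cO\mid u\cdot z=sw\}.
$$
Let $\cD(s,m)$ be the cokernel of the map $\varphi\colon\cO(-2)^4\to\mathcal{B}_s\oplus\cO(-1)$ given by
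$$
(\bar y,y_0)\mapsto\big(K\bar y+s(G\bar y+py_0),\ u\cdot(G\bar y+py_0);\ r\cdot\bar y+\ell y_0\big).
$$
For $s\ne0$, this is the matrix of $n$ with one row divided by $s$, and $\det\varphi=\pm\det(n)/s^2$. For $s=0$, we have $\mathcal{B}_0=\Omega_{\PP^2}\oplus\cO$, and $K$ maps $\cO(-2)^3$ onto $\Omega_{\PP^2}$ with kernel $\cO(-3)$. So we get the sheaf of Example~\ref{ex:II}.

Let $U_i^\circ\subset U_i$ be the open subset where the sheaf belongs to $\fM$. Its complement has codimension at least $2$. The cohomology of $\cD(s,m)$ is computed by the complex $\mathbb{C}\xrightarrow{s}\mathbb{C}$, so $\Theta$ is given by $s=0$.

The map $U_2^\circ\to\fM$ is smooth. This is clear for $s\ne0$. For $s=0$, varying $(\ell,a,b,c)$ gives a subspace in $\mathrm{Ext}^1(\cD,\cD)$ of codimension at most $h^1(\cD)+h^1(\cD(1))=1$. The section of $\cD$ lifts along this subspace, but it does not lift in the direction of $s$.

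The bundle $\mathcal{B}_s(1)$ has the basis of sections $(se_i,u_i)$. Using it, we identify the two copies of $\PP^3$ with $\PP(H^0(\cD(1))^*)$ and $\PP(H^1(\cD(-1)))$ over the whole of $U_2^\circ$. Since $X(s,m)$ is flat over $U_2^\circ$, it is the closure of its restriction to $s\ne0$. Therefore the schemes $X_\cD$ form an $\SL_3$-equivariant family over $\fM$.

\begin{lemma}\label{lem:CM}
Where this family is flat, $\lambda\simeq3L$. An invariant section of $\lambda^k$ is represented on $U_1$ by a function $f$ of degree $180k$ that is invariant under $\SL_3\times\SL_4\times\SL_4$, and on $U_2$ by $\widehat f=f(n)/s^{66k}$.
\end{lemma}

\begin{proof}
Let $h=\cO(1,1)$, and let $F$ be the class of a fibre of a pencil. If one equation of a net moves in a general pencil, then $\deg\lambda=-(h-F)^4(h+F)h^2=60$. This gives the assertion on $U_1$.

On the flat locus in $U_2$, the bundle $\lambda$ is trivial, and its trivialization differs from the previous one by $s^j$ for some $j$. The scaling $(s,m)\mapsto(\tau^{-1}s,\tau m)$ preserves $X(s,m)$. Hence $j$ is the degree of $\lambda$ on a general pencil of threefolds $X(0,m)$. The total space of this pencil is birational to $W$, which has degree $14$. The Pfaffian resolution shows that its relative anticanonical class is $h-F$. So $j=-(h-F)^4=80-14=66$.

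On the other hand, $f$ defines a section of $45k\cA$ away from $\Theta$. Since $\det\varphi=\pm\det(n)/s^2$, this section is represented on $U_2$ by $f(n)/s^{90k}$. As $90-66=24$, we get $\lambda\simeq45\cA+24\Theta$.
\end{proof}

\begin{lemma}\label{lem:flat}
If $\cD$ is $L$-semistable, then $X_\cD$ is a threefold.
\end{lemma}

\begin{proof}
This is clear for type II. Suppose that $\cD$ has type I and $\dim X_\cD\geqslant4$. Comparing fibres over $x$, we see that $\{(u,x)\mid x^T\sum u_iM_i=0\}$ has dimension at least $3$. This set lies over the quartic. Thus either $\sum u_iM_i=0$ for some $u$, or this matrix has rank at most $1$ along a curve. Such a curve is a line, since it has multiplicity at least $3$ in the quartic.

So, after a change of bases, either $M_1=0$, or $M_1$ and $M_2$ are supported in one common row or column. An invariant of degree $d>0$ has degree $d/3$ in each $M_i$, and degree $d/4$ in each row and each column. Hence it vanishes at our net, and $\cD$ is not $L$-semistable.
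\end{proof}

\subsection{Hyperelliptic sextics}

Let $C=\{f=0\}\in\PP(V)$, and let $Y_C$ be the blow up of $\PP^3$ along $C$. Its singular points have local equations $zz'=f$, so $Y_C$ is normal. The curve $C$ is cut out by quartics, and $X_C=\mathrm{Proj}\bigoplus H^0(I_C^k(4k))$.

\begin{lemma}\label{lem:Futaki}
The threefolds $X_C$ form a flat family over $\PP(V)$. A one-parameter subgroup of $\SL_2\times\SL_2$ induces a normal test configuration with Futaki invariant $-\mu/5$, where $\mu$ is the least weight of a monomial of $f$.
\end{lemma}

\begin{proof}
Filter $I_C^k(4k)$ by the order of vanishing along $Q$. The graded pieces are $\cO_{\PP^3}(2k)$ and $f^j\cO_Q(2k,2k-2j)$ for $1\leqslant j\leqslant k$. They have no higher cohomology, which gives flatness. The dimension and the total weight of $H^0(I_C^k(4k))$ are
$$
N_k=\tfrac53k(k+1)(2k+1)+2k+1,\qquad w_k=\tfrac{\mu}{6}k(k+1)(2k+1)^2.
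$$
So $w_k/(kN_k)=\mu/5+\mu/(10k)+O(k^{-2})$, which gives the Futaki invariant. The total space is normal, because the total space of the family of blow ups is normal.
\end{proof}

Write $\mathbb{C}^4=A\otimes B$, so that $Q=\PP(A)\times\PP(B)$. Let $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ be a basis of $\mathrm{Sym}^2B^*\subset\Lambda^2(A\otimes B)^*$. For $x\notin Q$, the linear forms $\alpha_i(x,\cdot)$ are independent. For $x\in Q$, they satisfy a unique relation $\sum k_i(x)\alpha_i(x,\cdot)=0$, where $k_1,k_2,k_3$ is a basis of $H^0(\cO_Q(0,2))$.

The net $\alpha$ gives the sheaf $\cO_{\PP^1}(-1)^{\oplus2}$ on a smooth conic. This sheaf is $L$-polystable, since the double conic is GIT polystable and its stabilizer preserves the sheaf. The corresponding threefold is reducible: it consists of the diagonal and of the pairs of points on the lines of one ruling of $Q$. In particular, the stabilizer of $[\alpha]\in\mathrm{Gr}(3,16)$ in $\PGL_4^2$ is $\PGL_2^2$, and its orbit has codimension $15$. For a net $q$, set
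$$
\nu(q)=\sum k_i(x)q_i(x,x)\big|_Q\in V.
$$
The map $\nu$ is surjective and vanishes on the tangent space to the orbit. So it identifies the normal space with $V$.

Near $o$, the space $J$ is the GIT quotient of $\mathrm{Gr}(3,16)$ by $\PGL_4^2$. The Kirwan blow up \cite{Kirwan} is the quotient of the blow up of the orbit of $[\alpha]$. By Luna's slice theorem, $\widetilde J\to J$ is \'etale locally $(\mathrm{Bl}_0V)\git\PGL_2^2\to V\git\PGL_2^2$.

From now on, $(T,0)$ is a smooth pointed curve with local parameter $t$. We freely shrink it and make finite base changes.

\begin{lemma}\label{lem:arc}
Let $\mathcal{C}\subset\PP^3\times T$ be a flat family with special fibre $C\in\PP(V)$, whose other fibres are smooth and non-hyperelliptic. If $C$ is semistable, then the induced map $T\to\widetilde J$ sends $0$ to the point $[C]$ of the exceptional divisor. Moreover, every $X_C$ is smoothable to the family No.~2.12.
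\end{lemma}

\begin{proof}
On $\PP^3$, set $\mathcal{F}_s=\{(z,w)\in\cO(1)^4\oplus\cO(2)\mid x\cdot z=sw\}$. This is a versal deformation of $\mathcal{F}_0=\Omega(2)\oplus\cO(2)$, since $\mathrm{Ext}^1(\mathcal{F}_0,\mathcal{F}_0)=H^1(\Omega)$. A section of $\mathcal{F}_s$ is a pair $(\beta+sq,q)$, where $\beta$ is a skew form and $q$ is a symmetric form.

Choose a symmetric net $q$ with $\nu(q)=f$. The degeneracy locus of $(\alpha,q)\colon\cO^3\to\mathcal{F}_0$ is $C$, so we have an exact sequence
$$
0\to\cO^3\to\mathcal{F}_0\to I_C(4)\to0.
$$
A general deformation of $(s,\alpha,q)$ smooths $C$ to a non-hyperelliptic sextic. It induces a smoothing of $Y_C$, and also of $X_C$ by the cohomology vanishing in the proof of Lemma~\ref{lem:Futaki}.

By Serre duality, $\mathrm{Ext}^i(I_C(4),\cO)=0$ for $i\ne1$. Thus the sequence extends to the given family $\mathcal{C}$. By versality, its middle term is $\mathcal{F}_{s(t)}$. Here $s(t)\not\equiv0$, because the general curve does not lie on a quadric. So the nets of the general curves are $\alpha(t)+s(t)q(t)$, where $\alpha(t)$ is skew, $\alpha(0)=\alpha$ and $q(0)=q$.

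The orbit of $\alpha$ is open in the space of skew nets, so we may assume that $\alpha(t)=\alpha$. In the Luna slice, our arc then becomes $s(t)(f+O(t))$. Its limit in $\mathrm{Bl}_0V$ is $[f]$.
\end{proof}

\section{K-semistable limits}

Let $\cX\to T$ be a $\mathbb{Q}$-Gorenstein smoothing of a K-semistable limit $X$. After a base change, $\cX\setminus X$ is the blow up of a family of sextics in $\PP^3$. We fix such a presentation, which gives a family of nets up to equivalence.

\begin{proposition}\label{prop:limits}
One of the following holds, compatibly with the chosen presentation:
\begin{itemize}
\item[(I)] $\cX$ is induced by a map $T\to U_1$;
\item[(II)] $\cX$ is induced by a map $T\to U_2$ with $s(0)=0$;
\item[(III)] in suitable coordinates, the sextics have a flat limit $C\in\PP(V)$, and $X\simeq X_C$.
\end{itemize}
\end{proposition}

The proof occupies this section. Let $\cY\to\cX$ be the small modification on which the closure $\mathcal{H}$ of the pull back of a plane is $\mathbb{Q}$-Cartier and relatively ample \cite{BCHM}. Its special fibre $Y$ is normal, and $Y\to X$ is birational and crepant.

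We use the following theorem of Liu and Zhao \cite{LZ}, see also \cite[\S4]{Zhao}. Let $Y$ be a $\mathbb{Q}$-Gorenstein smoothable K-semistable weak Fano threefold of degree at least $20$. Then $Y$ is Gorenstein canonical, the system $|-K_Y|$ contains a K3 surface $S$ with Du Val singularities, and every $\mathbb{Q}$-Cartier Weil divisor on $Y$ that deforms to a $\mathbb{Q}$-Cartier divisor on the smoothing is Cartier.

Thus $H=\mathcal{H}|_Y$ is Cartier, and so is $\mathcal{H}$. Set $h=-K_Y$ and $H'=h-H$. Then $h^3=20$, $h^2H=10$, $H^3=1$ and $h^0(h)=13$. For every prime divisor $v$ over $X$, K-semistability gives
$$
S_X(v)=\frac1{20}\int_0^\infty\vol(h-uv)\,du\leqslant A_X(v).
$$

\begin{lemma}\label{lem:P3}
The system $|h|$ is free, and $|H|$ gives a birational morphism $\pi\colon Y\to\PP^3$.
\end{lemma}

\begin{proof}
On the minimal resolution of $S$, we have $H^2=H'^2=4$ and $H\cdot H'=6$. Let $Z$ be an irreducible curve on it, and set $a=H\cdot Z$ and $b=H'\cdot Z$. By the Hodge index theorem,
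$$
a^2+b^2-3ab\leqslant-5Z^2\leqslant10.
$$
Suppose that $a<0$. Then $a+b>0$, since $H$ is ample over $X$. So the left hand side is at least $11$, which is absurd. Hence $H|_S$ is nef.

The same inequality excludes curves with $Z^2=0$ and $a+b=1$. So $h|_S$ is free by \cite{SD}. Then $|h|$ is free, because $H^1(\cO_Y)=0$.

We have $h^0(H|_S)=4$ and $h^0(H-h)=0$, and $h^0(H)\geqslant4$ by semicontinuity. Thus $H^0(H)\simeq H^0(H|_S)$. Suppose that $H|_S$ is not free. By \cite{SD}, it maps $S$ to a twisted cubic. The class $2H-h$ is not effective, since its restriction to $S$ has degree $-2$ on the nef divisor $H|_S$. So the quadrics through the twisted cubic vanish on $Y$, and $|H|$ maps $Y$ to this curve.

Let $F$ be a component of a general fibre. Then $3h^2F\leqslant10$, so $h^2F\leqslant3$. The divisor $F$ is nef on a resolution of the pencil, and Siu's inequality gives $\vol(h-uF)\geqslant20-9u$. Hence $S_X(F)\geqslant10/9$, while $A_X(F)=1$.

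Therefore the base locus of $|H|$ is disjoint from $S$. Any curve in it is contracted in $X$, so $H$ is nef. By the base point free theorem, $H$ is the pull back of an ample Cartier divisor of degree $1$ with four sections on a normal threefold. This threefold is $\PP^3$ by \cite{KO}.
\end{proof}

The morphism $\pi$ extends to $\cY\to\PP^3\times T$. Let $E=K_{Y/\PP^3}\sim4H-h$, and set $I=\pi_*\cO_Y(-E)$. The higher direct images vanish by the Kawamata--Viehweg theorem. So $I$ defines the flat limit $C$ of our sextics, with Hilbert polynomial $6k-2$. Since $|h|$ is free, the quartics in $I$ generate $\cO_Y(-E)$, and $I$ is the integral closure of the ideal they generate. For every prime divisor $v$ over $\PP^3$, we have
\begin{equation}\label{eq:can}\tag{$\bigstar$}
A_X(v)=A_{\PP^3}(v)-v(I)\geqslant1.
\end{equation}

\begin{lemma}\label{lem:plane}
The scheme $C$ contains no plane curve of degree at least $4$.
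\end{lemma}

\begin{proof}
Suppose that such a curve lies in a plane $\Pi=\{z=0\}$. The quartics in $I$ restrict to multiples of one quartic on $\Pi$, and the same then holds for $I$. Thus $C\cap\Pi$ is this quartic. The residual ideal $I'=(I:z)$ defines a scheme with Hilbert polynomial $2k+2$, and $h^0(I'(3))=12$. By Gotzmann's theorem, $I'$ is generated by cubics.

Take a resolution of $Y$ on which $I'$ becomes $\cO(-G)$, and set $N=3H-G$. Then $N$ is nef and $N^2H=7$. We claim that $N-H$ is effective and $N^3\geqslant13$. If $I'$ contains a linear form, then $N-2H$ is effective, so $N^3\geqslant14$. Otherwise $I'$ is $2$-regular, because $\chi(I'(1))=0$ and $H^2(I'(j))=0$ for $j\geqslant0$. Then $N-H$ is free, and $N^3=13+(N-H)^3\geqslant13$.

Write $h=N+F$, where $F$ is the fixed part of the subsystem $zH^0(I'(3))$. It contains $\Pi$. The subsystem is a hyperplane in $|h|$, so $|h|$ contracts $F$ to a point. For $0\leqslant u\leqslant1$, we get
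$$
\vol(h-u\Pi)\geqslant(h-uF)^3=20-u^3(20-N^3)\geqslant20-7u^3.
$$
For $1\leqslant u\leqslant2$, we get $\vol(h-u\Pi)\geqslant\vol(N-(u-1)H)\geqslant13(2-u)^3$. So $20S_X(\Pi)\geqslant20-\frac74+\frac{13}4$, while $A_X(\Pi)=1$.
\end{proof}

\begin{lemma}\label{lem:cases}
One of the following holds:
\begin{itemize}
\item[(a)] $I$ has a resolution $0\to\cO(-4)^3\to\cO(-3)^4\to I\to0$;
\item[(b)] $C$ is a Cohen--Macaulay curve on a quadric;
\item[(c)] $I$ has colength $1$ in the ideal $(q,g)$ of a complete intersection of a quadric and a cubic.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be a general plane section of $C$. No line meets $Z$ in length at least $4$. Indeed, such lines have $h$-degree zero, so they cannot cover $\PP^3$. As they would move in a family of dimension at least $2$, they would sweep out a plane, contrary to Lemma~\ref{lem:plane}.

It follows that $Z$ imposes independent conditions on cubics, and its proper subschemes impose independent conditions on conics. Moreover, either $Z$ lies on no conic, or it is a complete intersection of a conic and a cubic.

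For a Cohen--Macaulay subcurve $B\subset C$ with general plane section $Z'$, consider the exact sequence
$$
H^1(I_{Z'}(j+1))\to H^1(\cO_B(j))\to H^1(\cO_B(j+1)).
$$
It gives $H^1(\cO_B(j))=0$ for $j\geqslant2$, and $h^1(\cO_B(1))\leqslant1$. Equality is possible only if $\deg B=6$.

Now let $B$ be the largest such subcurve, and let $e$ be the length of $I_B/I$. Since $B$ is not planar,
$$
4\leqslant h^0(\cO_B(1))=4-e+h^1(\cO_B(1)).
$$
Suppose that $h^1(\cO_B(1))=0$. Then $e=0$ and $C=B$. If $C$ lies on a quadric, we get (b). Otherwise $\chi(I(2))=0$ gives $H^1(I(2))=0$, so $I$ is $3$-regular. Also $H^1(I(1))=0$, and $H^1(I(j-1))$ injects into $H^1(I(j))$ for $j\leqslant1$. So $C$ is arithmetically Cohen--Macaulay, with four cubic generators. The Hilbert--Burch theorem gives (a).

Suppose that $h^1(\cO_B(1))=1$. The section of $\omega_B(-1)$ is not supported on a proper subcurve, so it gives an injection $\cO_B(1)\to\omega_B$. Comparing Euler characteristics, we get $4-e\leqslant2+e$. Thus $e=1$ and $\chi(I_B(2))=1$. Since $B$ lies on at most one quadric, it lies on exactly one, and $H^1(I_B(2))=0$. So the cubic that cuts out $Z$ lifts, and $B$ is a complete intersection. This is (c).
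\end{proof}

\begin{lemma}\label{lem:b}
In case (b), the quadric is smooth, $C$ has bidegree $(2,4)$, and $X\simeq X_C$.
\end{lemma}

\begin{proof}
On a quadric cone, a Weil divisor of degree $6$ is cut out by a cubic, so it has genus $4$. Thus the quadric is not a cone.

Suppose that the quadric is $zz'=0$, where $z$ and $z'$ may coincide. Let $\Pi=\{z=0\}$. The ideal $I'=(I:z)$ defines a Cohen--Macaulay subcurve of $C$ in the plane $z'=0$. By Lemma~\ref{lem:plane}, both this curve and $C\cap\Pi$ have degree $3$. Define $N$ as in that lemma. Then $N$ is nef, $N^3=12$, and $N-2H$ is effective. By log concavity of the volume,
$$
20S_X(\Pi)\geqslant\int_0^120^{1-u}12^u\,du+\int_1^312\Big(\frac{3-u}2\Big)^3du>15+6,
$$
which is impossible.

So the quadric is smooth, and the degree and genus of $C$ determine its bidegree. Since $h$ is $\pi$-ample, the morphism $Y\to Y_C$ is finite and birational. It is therefore an isomorphism.
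\end{proof}

\begin{lemma}\label{lem:c}
In case (c), we can choose $g$ so that $I=(\fm q,g)$, where $\fm$ is the ideal of a point.
\end{lemma}

\begin{proof}
Let $\fm$ be the ideal of the point $P$ that supports $(q,g)/I$. If $q\notin I$, we can add a multiple of $q$ to $g$ and obtain the assertion. So suppose that $I=(q,\fm g)$.

Since $g\notin I$, there is a component $v$ of $E$ with $v(g)<v(I)$. Its center is $P$, and $A_{\PP^3}(v)=v(I)+1$. We have $q(P)=0$. If the quadric is smooth at $P$, then $A_{\PP^3}(v)\geqslant v(q)+2v(\fm)\geqslant v(I)+2$, which is absurd. So $q\in\fm^2$. Similarly, $g(P)=0$, since otherwise $I=\fm$ near $P$. Thus \eqref{eq:can} gives $A_X(\mathrm{ord}_P)=1$.

Take $P=[1:0:0:0]$, so that $q$ does not involve $x_0$. Consider the following linearly independent sections of $kh$.
\begin{itemize}
\item The sections $q^{k-j}g^jx_0^{2k-j-d}r$, where $1\leqslant j\leqslant k$ and $j\leqslant d\leqslant2k-j$. Here $r$ runs through a basis of the $(2d+1)$-dimensional space of forms of degree $d$ in $\bar x$ modulo $q$. These sections vanish to order at least $d-j$ along $\mathrm{ord}_P$.
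\item The sections $q^kx_0^{2k-d}r$, where $r$ is a monomial of degree $d\leqslant2k$ in $\bar x$. These vanish to order $d$.
\end{itemize}
Letting $k\to\infty$, we get the contradiction
$$
S_X(\mathrm{ord}_P)\geqslant\frac6{20}\Big(\int_0^1\!\!\int_j^{2-j}2w(w-j)\,dw\,dj+\int_0^2\frac{w^3}2\,dw\Big)=\frac6{20}\Big(\frac53+2\Big)=\frac{11}{10}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
Case (b) gives (III). In cases (a) and (c), the ideal $I$ is generated by four cubics with exactly three linear syzygies, and $H^1(I(3))=H^1(I(4))=0$. As $h^0(I(4))=13=16-3$, the cubics and their syzygies extend over $T$. We obtain a family of nets $n(t)$.

Moreover, $H'=3H-E$ is free. Since $H$ is ample over $X$, it follows that $\cY=\cX$. The divisors $H$ and $H'$ give a finite morphism $\cX\to\PP^3\times\PP^3\times T$ that is birational onto its image on each fibre.

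Let $\cX'\subset\PP^3\times\PP^3\times T$ be any flat Cohen--Macaulay family with the same general fibres. Its special fibre has degree $20$ and contains the image of $X$, which also has degree $20$. So this fibre is integral, $\cX'$ is normal, and $\cX\simeq\cX'$. It remains to construct such a family.

In case (a), take $\cX'=\{n(t)=0\}$. If its special fibre is not a threefold, then the $3\times4$ matrix of syzygies vanishes along a curve. Then $I$ has multiplicity at least $3$ along this curve, which contradicts \eqref{eq:can}. This gives (I).

In case (c), the generators of $I$ are $x_1q,x_2q,x_3q,g$. So $n(t)=\bar x\times\bar y+t^km(t)$ for some $k\geqslant1$. The map that sends $m$ to \eqref{eq:m} has rank $25$, so its kernel has dimension $23$. This kernel contains the tangent space to the orbit of $\bar x\times\bar y$ under $\GL_3\times\GL_4\times\GL_4$. The stabilizer has dimension $10+4+4=18$, so the orbit has dimension $23$, and the two spaces coincide.

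Thus, if \eqref{eq:m} vanishes for $m(0)$, we can increase $k$ by a change of bases over $T$. This process stops, because $k$ is at most the order of $\det n(t)$ at $t=0$. Then $\cX'=X(t^k,m(t))$ is the required family, and we get (II).
\end{proof}

\section{The proof of Theorem A}

The next lemma is a local form of the known principle that K-semistable fibres minimize the CM degree, cf. \cite{BX,Hattori}. We prove it by the basis divisor argument of \cite{BX}.

\begin{lemma}\label{lem:min}
Let $\cX$ and $\cX'$ be flat Gorenstein families of threefolds over $T$ with relatively ample $-K$. Suppose that they are smooth and isomorphic over $T\setminus0$, and that $\cX_0$ is K-semistable. Then $\lambda_\cX\subseteq\lambda_{\cX'}$.
\end{lemma}

\begin{proof}
Choose a basis $s_1,\ldots,s_N$ of $H^0(-kK_{\cX/T})$ near $0$ such that the sections $t^{-e_i}s_i$ form a basis for $\cX'$. Set $\Delta=\frac1{kN}\sum\mathrm{div}(s_i)$. By K-semistability and inversion of adjunction, $(\cX,\cX_0+c_k\Delta)$ is log canonical for some numbers $c_k\to1$.

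Let $v$ be the valuation of a component of the special fibre of the normalization of $\cX'$, scaled so that $v(t)=1$. Its log discrepancy with respect to $(\cX',\cX'_0)$ is at most $0$. Let $a$ be its log discrepancy with respect to $(\cX,\cX_0)$. Then $v(\mathrm{div}(s_i))\geqslant ka+e_i$. Hence
$$
a\geqslant c_k\Big(a+\frac1{kN}\sum e_i\Big).
$$
For $k\gg0$, the sum $\sum e_i$ is a polynomial in $k$. If $e/24$ is its coefficient of $k^4$, then $e\leqslant0$ and $\lambda_{\cX'}=t^e\lambda_\cX$.
\end{proof}

\begin{lemma}\label{lem:GIT}
Suppose that a point of $U_1$ or $U_2$ gives a K-semistable threefold. Then it gives an $L$-semistable sheaf $\cD$, which is not mapped to $o$.
\end{lemma}

\begin{proof}
By (K1), there is a section of some $\lambda^k$ on $M^K$ that does not vanish at our threefold. Pull it back to the K-semistable loci in $U_1$ and $U_2$. By Lemma~\ref{lem:min}, applied to curves transverse to divisors, it has no poles. So it gives polynomials $f$ and $\widehat f$ as in Lemma~\ref{lem:CM}, and hence an invariant section $\sigma$ of $3kL$ on $M$.

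Let us check that our point lies in $U_i^\circ$. Since $L$ is ample, a large power of $\sigma$ lies in the ideal generated by the coefficients of the support quartic, viewed as sections of $\cA$. This relation extends from $U_i^\circ$ to $U_i$, because the complement has codimension at least $2$. So the determinant is not zero at our point.

Next, $\widehat f(0,m)$ has degree $66k$ in $m$. It has degree $45k$ in $(\ell,p)$ and degree $45k$ in $(\ell,r)$, because these are a column and a row of the net. Each monomial therefore has degree at least $24k$ in $\ell$. So $\ell\ne0$ if $s=0$.

Thus $\cD$ belongs to $\fM$, and it is $L$-semistable. By the Hilbert--Mumford criterion, it has a $\mathbb{G}_m$-equivariant degeneration in $[\fM/\SL_3]$ to the $L$-polystable sheaf $\cD_0$ with the same image in $J$. By Lemma~\ref{lem:flat}, this gives a Gorenstein test configuration with central fibre $X_{\cD_0}$. Its Futaki invariant is zero by Lemma~\ref{lem:CM}. By (K2), the threefold $X_{\cD_0}$ is K-semistable. In particular it is irreducible, so the image of $\cD$ is not $o$.
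\end{proof}

\begin{proof}[Proof of Theorem A]
For $z\in\widetilde J$, let $X_z$ be the threefold given by the polystable sheaf, or the polystable curve, that represents $z$.

Let $\cX\to T$ be a smoothing of a K-semistable limit $X$, presented as in Section 3. Let $z\in\widetilde J$ be the limit of the corresponding sheaves. We claim that $X$ belongs to the list in (1), and that it degenerates to $X_z$ by a test configuration as in (K2).

In cases (I) and (II) of Proposition~\ref{prop:limits}, this is Lemma~\ref{lem:GIT} and its proof. In case (III), the curve $C$ is semistable by Lemma~\ref{lem:Futaki}, and $z=[C]$ by Lemma~\ref{lem:arc}. Degenerating $C$ to a polystable curve gives the required test configuration. This proves the claim. By (K2), we have $X\simeq X_z$ if $X$ is K-polystable.

Conversely, take any $z\in\widetilde J$. A general smooth member of the family is K-stable, so we can choose a curve through $z$ whose general point gives a smooth K-stable threefold. After a base change, these threefolds have a K-polystable limit. By the claim, this limit is $X_z$. This proves (2).

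Every threefold listed in (1) degenerates to some $X_z$, so it is K-semistable by openness. It is smoothable by the constructions in Section~\ref{sec:examples}. This proves (1).

We have shown that the rational map $\widetilde J\dashrightarrow M^K$ has the limit $[X_z]$ along every curve through $z$ that meets the smooth K-stable locus. So the closure of its graph maps bijectively to $\widetilde J$. Since $\widetilde J$ is normal, the map is a morphism, and it is surjective. A smooth member has exactly two contractions to $\PP^3$, and they give transposed nets. Hence we obtain a birational morphism $\widetilde J/\iota\to M^K$.

It remains to show that this morphism is finite. Fix $X$ and a terminalization $\widehat X\to X$. An isomorphism $X\simeq X_z$ gives a birational contraction $\widehat X\dashrightarrow\PP^3$. Up to $\PGL_4$, this contraction is determined by the class of the strict transform of a general plane. In turn, it determines $z$: the image of $|-K_X|$ cuts out the sextic, which determines the sheaf or the curve in $\PP(V)$. Since $\mathrm{Cl}(\widehat X)$ is countable, the fibres are countable, and hence finite.
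\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:1}, \ref{cor:2} and \ref{cor:3}]
Quartics with at most nodes and ordinary cusps are GIT stable \cite{GIT}. Multiplying their invariants by powers of the equation of $\Theta$, we get invariant sections of multiples of $L$. So every point of $M\setminus\Theta$ with such a support is GIT stable. If the support is irreducible, the sheaf is stable too. This proves Corollary~\ref{cor:1}, because smooth members have finite automorphism groups \cite{CPS}.

For Corollary~\ref{cor:2}, we may now assume that $D$ is effective. Let $\Gamma=\{F=0\}$. By \eqref{eq:L}, we must test the pair $(F,\ell)$ with the polarization $(7,8)$. Give the coordinates weights $0=w_1\leqslant w_2\leqslant w_3$ with $w_3>0$, and let $\mu$ denote the least weight of a monomial. Since $\Gamma$ is smooth, $\mu(F)\leqslant w_3$ and $\mu(F)\leqslant4w_2$. Hence
$$
7\mu(F)+8\mu(\ell)\leqslant(4w_3+12w_2)+8w_3=12(w_2+w_3).
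$$
This is the Hilbert--Mumford inequality. Equality forces $w_3=4w_2$, $\ell=u_3$ and $F|_{u_3=0}=u_2^4$, up to scalars. Since $D$ lies on the line $\ell=0$, it is then twice a hyperflex.

Finally, a smooth curve in $\PP(V)$ has non-zero discriminant and finite stabilizer. So it is GIT stable, which gives Corollary~\ref{cor:3}.
\end{proof}

\section{The proof of Theorem B}

Let $E$ and $E'$ be the exceptional surfaces of the two contractions, lying over the sextics $C$ and $C'$. They give isomorphisms $\gamma\colon J(C)\to J(X)$ and $\gamma'\colon J(C')\to J(X)$ to the intermediate Jacobian. The inverse of the cylinder map of a blow up is minus the map given by restricting to the exceptional divisor and pushing forward. So $-\gamma^{-1}\gamma'$ is induced by the correspondence $E\cap E'$.

The fibre of $E'$ over a general point $P\in C'$ is a trisecant of $C$. Let $R(P)$ be the divisor it cuts on $C$. The planes through the trisecant cut a residual pencil of degree $3$, which is $|K_C-\phi(P)|$ for a unique point $\phi(P)$. Thus
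$$
R(P)\sim D+\phi(P),\qquad\text{where }D=\cO_C(1)-K_C.
$$
Since $h^0(D)=0$, the divisor $R(P)$ is determined by $\phi(P)$. So $\phi\colon C'\to C$ is not constant, and it is therefore an isomorphism. We get $\gamma'=-\gamma\phi_*$.

Let $g\in G$ swap the contractions. It induces an isomorphism $\psi\colon C\to C'$ with $g_*\gamma=\gamma'\psi_*$. So $g$ acts on $J(X)\simeq J(C)$ as $-(\phi\psi)_*$.

Suppose that there is a $G$-equivariant birational map $\PP^3\dashrightarrow X$. Resolve it by blow ups along smooth invariant centers. By \cite{CG}, the indecomposable principally polarized abelian variety $J(X)$ is the Jacobian of one of the curves $B$ that we blow up. This factor is $g$-invariant, so $g$ acts on it through an automorphism of $B$. By the Torelli theorem, $-(\phi\psi)_*$ is then induced by an automorphism of $C$. Hence so is $-1$. This is impossible, because $C$ is not hyperelliptic. \qed

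\end{document}
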